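\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\noindent}

\title{The sharp loss for Kolmogorov widths\\ under holomorphic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a holomorphic map between Banach spaces, and let $K$ be a compact set in its domain whose Kolmogorov widths are $O(n^{-s})$, $s>0$. Improving a theorem of Cohen and DeVore, Li and Zhang showed that the widths of $u(K)$ are $O(n^{-s+\eta})$ for every $\eta>0$. We determine the true size of the loss. The widths of $u(K)$ are at most
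$n^{-s}\exp\big(c(\log n)^{(s+1)/(2s+1)}\big)$
for large $n$, and this is attained, with $c$ identified up to a factor $2$. If $K$ lies in a Hilbert space, the sharp power of $\log n$ is $(2s+1)/(4s+1)$, and we find the best $c$ exactly. We also show that the condition $\sum_n (n^sd_n)^qn^{-1}<\infty$ is preserved by all holomorphic maps if and only if $q\le 1/(s+1)$. The results apply to solution manifolds of parametrized PDEs.
\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be Banach spaces over $\C$. The Kolmogorov widths of a compact set $K\subset X$ are the numbers
\[
d_n(K)_X:=\inf_{\dim W\le n}\ \max_{x\in K}\ \dist(x,W),
\]
where $W$ runs over linear subspaces of $X$. A bounded linear map increases them by at most a constant factor. We ask by how much they can increase under a holomorphic, that is, complex Fr\'echet differentiable, map $u$ from a neighborhood of $K$ into $Y$. By continuity and compactness, such a map is bounded on
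\[
K_\delta:=\{x\in X:\ \dist(x,K)<\delta\}
\]
for some $\delta>0$.

Suppose that $d_n(K)_X=O(n^{-s})$. Cohen and DeVore \cite{CD} proved, for $s>1$, that $d_n(u(K))_Y=O(n^{-s+1+\eta})$ for every $\eta>0$, and asked whether the loss of one power is necessary. Li and Zhang \cite{LZ} recently obtained $O(n^{-s+\eta})$ for all $s,\eta>0$, together with a quadratic example in which $d_n(u(K))_Y\asymp n^{-s}(\log n)^s$. The worst possible loss was thus known to lie between $(\log n)^s$ and $n^{o(1)}$.

To describe this loss, we put, for $s,A,\delta>0$ and $p\in\{1,2\}$,
\[
\theta_p:=\frac{ps+1}{2ps+1},\qquad
\kappa_p:=\frac{2ps+1}{p}\Big(ps\,\frac{A^p}{\delta^p}\Big)^{\frac1{2ps+1}},\qquad
\omega_s:=\Big(\inf_{h>0}\frac{2\sinh (sh)}{s\,h^{1+s}}\Big)^{\frac1{2s+1}}.
\]
Taking $h=1$ and using $\sinh s\le se^s$ shows that $\omega_s\le2$. Our main result is the following.

\begin{theorem}\label{T1}
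Let $K\subset X$ be compact with $\limsup_{n\to\infty}n^sd_n(K)_X\le A$, where $s,A>0$, and let $u:K_\delta\to Y$ be holomorphic and bounded.
\begin{enumerate}
\item[(i)] As $n\to\infty$,
\[
d_n(u(K))_Y\le n^{-s}\exp\Big((\omega_s\kappa_1+o(1))\,(\log n)^{\frac{s+1}{2s+1}}\Big).
\]
\item[(ii)] If $X$ is a Hilbert space, then
\[
d_n(u(K))_Y\le n^{-s}\exp\Big((\kappa_2+o(1))\,(\log n)^{\frac{2s+1}{4s+1}}\Big).
\]
\end{enumerate}
\end{theorem}

Both estimates are sharp, even when $Y$ is a Hilbert space.

\begin{theorem}\label{T2}
Let $s,A,\delta>0$, $p\in\{1,2\}$ and $\kappa<\kappa_p$. There exist a Banach space $X$, which is a Hilbert space if $p=2$, a compact convex set $K\subset X$ with $d_n(K)_X\le An^{-s}$ for all $n\ge1$, and a bounded holomorphic map $u$ from $K_\delta$ into a Hilbert space $Y$, such that
\[
d_n(u(K))_Y\ge n^{-s}\exp\big(\kappa(\log n)^{\theta_p}\big)
\quad\text{for all sufficiently large } n.
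\]
\end{theorem}

In particular, no power of $\log n$ bounds the loss. The exponents $\theta_1,\theta_2$ and the constant $\kappa_2$ are best possible. In (i), the best constant lies between $\kappa_1$ and $\omega_s\kappa_1\le2\kappa_1$. We have not determined its exact value.

Li and Zhang also ask for assumptions under which the rate is preserved with no loss. For $0<q\le\infty$, we write $K\in\cA^s_q$ if $(2^{ks}d_{2^k}(K)_X)_{k\ge0}\in\ell_q$. For finite $q$, this means that $\sum_n(n^sd_n(K)_X)^qn^{-1}<\infty$.

\begin{theorem}\label{T3}
Let $s>0$. If $q\le1/(s+1)$ and $K\in\cA^s_q$, then $u(K)\in\cA^s_q$ for every map $u$ holomorphic in a neighborhood of $K$. If $1/(s+1)<q\le\infty$, this fails for a continuous quadratic map.
\end{theorem}

The borderline class $q=1/(s+1)$ is the one in the conclusion of \cite[Theorem 2]{CD}, where $K$ is assumed to lie in a box with $\ell_q$-summable sides. Theorem \ref{T3} shows that it is enough for $K$ itself to belong to this class.

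The interest in these questions comes from model reduction. If $u$ sends the coefficients of a PDE to its solution, then $d_n(u(K))_Y$ is the smallest worst-case error available from a linear reduced space of dimension $n$. In Hilbert spaces, greedy reduced basis algorithms reproduce algebraic decay rates of these widths \cite{BCDDPW}. Sharper estimates for particular elliptic problems are given in \cite{BC}.

The scheme of localizing $K$ and expanding $u$ in a Taylor series comes from \cite{CD}. The idea of keeping whole dyadic blocks together in this expansion is due to \cite{LZ}, and we use their expansion for the first half of Theorem \ref{T3}. That theorem is also related to the tensor stability of operator ideals studied in \cite{Pie,Ko}. For Theorem \ref{T1}, we instead pass an analytic disc through each point of $K$ and expand $u$ along it in one variable, with a localization that depends on $n$. The resulting terms are counted by Rankin's generating function device, familiar from the theory of multiplicative partitions. Standard facts on holomorphic maps can be found in \cite{Mu}.

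Theorem \ref{T1} is proved in \S\ref{S2} and \S\ref{S3}, Theorem \ref{T2} in \S\ref{S4}, and Theorem \ref{T3} in \S\ref{S5}. Applications are given in \S\ref{S6}.

\section{The proof of Theorem \ref{T1}}\label{S2}

We deduce both parts of Theorem \ref{T1} from the following statement about analytic discs.

\begin{theorem}\label{T4}
Let $p\in\{1,2\}$, $s,h,c,C_0>0$, $0<\delta'<\delta$ and $0<\e_0\le\min(1,s/2)$. Let $K$ be a compact subset of $\{\|x\|\le R\}$, and let $u$ be holomorphic with $\|u\|\le B$ on $K_\delta$. For $0<\e<\e_0$, put
\begin{equation}\label{par}
r:=e^{h(s-\e/p)},\qquad t:=e^{-h(1+\e)},\qquad Z:=(c/\e)^{1/(ps)}.
\end{equation}
Assume that for each such $\e$ there are subspaces $E_k\subset X$, $k\ge0$, of dimensions $N_k$, with the following properties.
\begin{enumerate}
\item[(a)] $\sum_{k\ge1}N_kt^k\le Z/\e+C_0Z$ and $\sum_{k\ge0}N_kt^{2k}\le C_0Z$.
\item[(b)] For each $x\in K$ there is a map $F(z)=\sum_{k\ge0}g_kz^k$, holomorphic in a neighborhood of $\{|z|\le r\}$, such that
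\[
g_k\in E_0+\dots+E_k,\qquad F(1)=x,\qquad \max_{|z|\le r}\|F(z)-x\|\le\delta'.
\]
\end{enumerate}
Then, for $n\ge n_1$,
\begin{equation}\label{concl}
d_n(u(K))_Y\le n^{-s}\exp\Big(\frac{2ps+1}{p}\,c^{\frac1{2ps+1}}(\log n)^{\theta_p}+C_1(\log n)^{\frac1{2ps+1}}\Big),
\end{equation}
where $n_1$ and $C_1$ depend only on $p,s,h,c,C_0,\delta,\delta',\e_0,R,B$.
\end{theorem}

The last term in the exponent is of lower order than the first. Postponing the proof to \S\ref{S3}, we construct the discs needed for Theorem \ref{T1}. In both constructions we fix $A'>A$ and $h>0$.

\medskip\noindent{\bf Proof of Theorem \ref{T1}(i) from Theorem \ref{T4}:}
Take $p=1$ and
\begin{equation}\label{c1}
c>\frac{A'}{\delta}\,\frac{2\sinh(sh)}{h^{1+s}}.
\end{equation}
Put $J:=hZ$ and $\rho:=e^{sh}$. When $\e$ is small, $J$ is large, so there are spaces $E_k$ with
\[
N_k\le Je^{hk},\qquad \max_{x\in K}\dist(x,E_k)\le A'J^{-s}\rho^{-k},\qquad k\ge0 .
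\]
Property (a) holds because
\[
\sum_{k\ge1}N_kt^k\le \frac{J}{e^{h\e}-1}\le\frac Z\e,\qquad
\sum_{k\ge0}N_kt^{2k}\le\frac{hZ}{1-e^{-h}}.
\]

Given $x\in K$, let $a_k$ be a best approximation to $x$ from $E_k$, and define
\[
F(z):=a_0+\phi(z)\sum_{k\ge1}(a_k-a_{k-1})z^k,\qquad \phi(z):=\frac{\rho^2-1}{\rho^2-z}.
\]
This map is holomorphic for $|z|<\rho$, it satisfies $F(1)=x$, and its $k$-th Taylor coefficient lies in $E_0+\dots+E_k$. Summation by parts gives
\[
F(z)-x=\frac{z-1}{\rho^2-z}\Big((x-a_0)+(\rho^2-1)\sum_{k\ge0}(x-a_k)z^k\Big).
\]
The scalar factor has modulus $1/\rho$ on $|z|=\rho$, and hence at most $1/\rho$ inside. Since $(\rho^2-1)/\rho=2\sinh(sh)$, $r/\rho=e^{-h\e}$ and $J^{-s}=h^{-s}\e/c$, we obtain
\[
\max_{|z|\le r}\|F(z)-x\|\le\frac{A'\e}{c\,h^{s}}\Big(1+\frac{2\sinh(sh)}{1-e^{-h\e}}\Big).
\]
By \eqref{c1}, the right side tends to a limit smaller than $\delta$ as $\e\to0$. Thus (b) holds for small $\e$, with a fixed $\delta'<\delta$. We apply \eqref{concl}, let $c$ decrease to the bound in \eqref{c1} and $A'$ to $A$, and take the infimum over $h$. This proves (i). \hfill$\Box$

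\medskip
In a Hilbert space, a minimax argument lets us use the widths of all orders at once, although the optimal spaces need not be nested.

\medskip\noindent{\bf Proof of Theorem \ref{T1}(ii) from Theorem \ref{T4}:}
Take $p=2$ and
\begin{equation}\label{c2}
c>2s\,e^{2sh}(A'/\delta)^2 .
\end{equation}
Since $u(K)$ is compact, $d_n(u(K))_Y$ is the supremum of $d_n(u(K^\circ))_Y$ over the finite sets $K^\circ\subset K$. It therefore suffices to verify (a) and (b) for each such $K^\circ$, with constants independent of $K^\circ$.

Put $J:=\lfloor e^{-h}Z\rfloor$ and $\alpha:=2s-\e$, so that $r^2=e^{h\alpha}$. For small $\e$, we have $d_n(K)_X<A'n^{-s}$ for all $n\ge J$. Choose a space $V$ of dimension at most $J$ with $\max_{x\in K}\dist(x,V)\le A'J^{-s}$, and let $P$ be the orthogonal projection onto $V$. The finite set $K':=(I-P)K^\circ$ spans a finite-dimensional space $H\perp V$. Orthogonal projections do not increase widths, so
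\begin{equation}\label{Kp}
d_n(K')_H\le A'J^{-s}\max(1,n/J)^{-s},\qquad n\ge0 .
\end{equation}

Let $q_j:=(1+j/J)^\alpha$ for $j\ge0$. Let $\mathcal T$ be the convex hull of the self-adjoint operators on $H$ with eigenvalues $q_1,\dots,q_{\dim H}$. For a probability measure $\mu$ on $K'$, let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $C_\mu:=\int\langle\cdot,y\rangle y\,d\mu(y)$. If $W\subset H$ has dimension at most $n$, then
\[
\int\dist(y,W)^2d\mu(y)=\tr\big((I-P_W)C_\mu\big)\ge\sum_{j>n}\lambda_j .
\]
Hence $\sum_{j>n}\lambda_j\le d_n(K')_H^2$. Testing with the operator that has eigenvalue $q_j$ on the $j$-th eigenvector of $C_\mu$, and using \eqref{Kp}, we find
\begin{align*}
\min_{T\in\mathcal T}\tr(TC_\mu)&\le\sum_jq_j\lambda_j=\sum_j\lambda_j+\sum_{n\ge0}(q_{n+1}-q_n)\sum_{j>n}\lambda_j\\
&\le A'^2J^{-2s}\Big(1+\alpha\int_0^\infty(1+v)^{\alpha-1}\max(1,v-1)^{-2s}\,dv\Big)\\
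&\le A'^2J^{-2s}\Big(\frac{2s}{\e}+C\Big).
\end{align*}
Here $C$ depends only on $s$, because $\max(1,v-1)^{-2s}=(1+v)^{-2s}+O((1+v)^{-2s-1})$. The function $\tr(TC_\mu)$ is affine in each of $T$ and $\mu$, which range over compact convex sets in finite dimension. By the minimax theorem, there is a single $T\in\mathcal T$ such that
\begin{equation}\label{ell}
\langle Ty,y\rangle\le A'^2J^{-2s}(2s/\e+C),\qquad y\in K'.
\end{equation}

Let $(e_j)$ be an orthonormal eigenbasis of $T$, with eigenvalues $\tilde q_j\ge1$. Since $T\in\mathcal T$, the vector of the numbers $\tilde q_j=\langle Te_j,e_j\rangle$ is the image of $(q_j)$ under a doubly stochastic matrix. Jensen's inequality gives
\begin{equation}\label{jensen}
\sum_j\tilde q_j^{\,-\beta}\le\sum_{j\ge1}q_j^{-\beta},\qquad\beta>0.
\end{equation}
Set $k_j:=\lfloor(\log\tilde q_j)/(h\alpha)\rfloor$. Let $E_k$ be the span of the $e_j$ with $k_j=k$, adding $V$ when $k=0$. We have $t^{k_j}\le e^{h(1+\e)}\tilde q_j^{\,-(1+\e)/\alpha}$, so \eqref{jensen} yields
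\begin{align*}
\sum_{k\ge1}N_kt^k&\le e^{h(1+\e)}\sum_{j\ge1}(1+j/J)^{-1-\e}\le e^{h\e}Z/\e,\\
\sum_{k\ge0}N_kt^{2k}&\le J+e^{4h}\sum_{j\ge1}(1+j/J)^{-2}\le(1+e^{4h})Z.
\end{align*}
This proves (a). For $x\in K^\circ$, put $y:=x-Px$ and
\[
F(z):=Px+\sum_jz^{k_j}\langle y,e_j\rangle e_j .
\]
Then $F(1)=x$. Since $r^{2k_j}\le\tilde q_j$, we have
\[
\|F(z)-x\|\le\langle Ty,y\rangle^{1/2}+\|y\|,\qquad |z|\le r.
\]
By \eqref{Kp} and \eqref{ell}, this is at most $A'e^{sh}(2s/c)^{1/2}+o(1)$ as $\e\to0$, uniformly in $x$ and $K^\circ$. In view of \eqref{c2}, property (b) holds for small $\e$ with a fixed $\delta'<\delta$. We apply \eqref{concl} and let $h\to0$, $A'\to A$ and $c\to2s(A/\delta)^2$. This proves (ii). \hfill$\Box$

\section{Proof of Theorem \ref{T4}}\label{S3}

We fix $\e\in(0,\e_0)$ and an integer $\ell\ge0$, both of which will be chosen in Step 3. Note that $e^{hs/2}\le r\le e^{hs}$ and $t\le e^{-h}$. All constants below depend only on the quantities listed in the theorem.

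\step{Step 1: localization}
We first arrange that the discs have only finitely many centers. Put $\eta:=(\delta-\delta')/(2r+2)$. The ball of radius $R+\delta$ in $E_0$ has an $\eta$-net $\mathcal N$ with
\begin{equation}\label{net}
\#\mathcal N\le\big(1+2(R+\delta)/\eta\big)^{2N_0}\le e^{CN_0}.
\end{equation}
Let $x\in K$, and let $F$ be as in (b). The point $g_0=F(0)$ lies in this ball, so we may pick $b\in\mathcal N$ with $\|g_0-b\|\le\eta$. Define
\[
G(z):=F(z)+(z-1)(g_0-b)=b+\sum_{k\ge1}\tilde g_kz^k .
\]
Then $G(1)=x$ and $\tilde g_k\in E_0+\dots+E_k$. Moreover $\|G(z)-x\|\le\delta'+(r+1)\eta<\delta$ for $|z|\le r$, so $G$ maps this disc into $K_\delta$. We discard the points of $\mathcal N$ that are not picked for any $x$.

\step{Step 2: expansion along the disc}
Write $u(G(z))=\sum_{j\ge0}v_jz^j$. Cauchy's inequality gives $\|v_j\|\le Br^{-j}$, and evaluation at $z=1$ gives
\begin{equation}\label{err}
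\Big\|u(x)-\sum_{j\le\ell}v_j\Big\|\le\frac{B}{r-1}\,r^{-\ell}.
\end{equation}
By composition of power series, $v_0=u(b)$ and
\[
v_j=\sum_{m=1}^j\frac1{m!}\sum_{\substack{k_1+\dots+k_m=j\\ k_1,\dots,k_m\ge1}}D^mu(b)(\tilde g_{k_1},\dots,\tilde g_{k_m}),\qquad j\ge1 .
\]
Choose a basis of each $E_k$, give its elements the weight $\max(k,1)$, and list all these vectors as $(e_i)$, with weights $(w_i)$. Each $\tilde g_k$ is a linear combination of vectors of weight at most $k$. Since $D^mu(b)$ is symmetric and multilinear, $v_0,\dots,v_\ell$ all lie in
\[
W:=\operatorname{span}\Big\{D^{|\nu|}u(b)(e^\nu):\ b\in\mathcal N,\ \sum_i\nu_iw_i\le\ell\Big\}.
\]
Here $\nu$ is a finitely supported multi-index, $|\nu|=\sum_i\nu_i$, and $e^\nu$ is the list in which $e_i$ occurs $\nu_i$ times. The space $W$ does not depend on $x$.

\step{Step 3: counting}
The number of multi-indices that occur in $W$ is at most
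\[
\sum_\nu t^{\sum_i\nu_iw_i-\ell}=t^{-\ell}(1-t)^{-N_0}\prod_{k\ge1}(1-t^k)^{-N_k}.
\]
We use $-\log(1-t^k)\le t^k+t^{2k}/(1-t)$, together with \eqref{net} and (a), which includes the bound $N_0\le C_0Z$. This gives
\begin{equation}\label{dim}
\dim W\le\exp\big((1+\e)h\ell+Z/\e+C_2Z\big).
\end{equation}
Given a large $n$, put $L:=\log n$ and
\[
\e:=c^{\frac1{2ps+1}}L^{-\frac{ps}{2ps+1}}.
\]
By \eqref{par}, we then have $Z=\e^2L$. Let $\ell$ be the largest integer for which the right side of \eqref{dim} is at most $n$. For $n\ge n_1$, we have $\e<\e_0$, $\ell\ge0$ and
\[
L\ge h\ell\ge L-2\e L-C_2Z-h .
\]
Consequently,
\[
\ell\log r=(s-\e/p)h\ell\ge sL-(2s+1/p)\e L-s(C_2Z+h).
\]
Since $\e L=c^{1/(2ps+1)}L^{\theta_p}$ and $Z=c^{2/(2ps+1)}L^{1/(2ps+1)}$, the estimate \eqref{err} proves \eqref{concl}. \hfill$\Box$

\section{Proof of Theorem \ref{T2}}\label{S4}

The example is a product of Euclidean balls in an $\ell_p$-sum. For each $n$, a single component of $u$, whose degree is of order $(\log n)^{\theta_p}$, will give the lower bound. We write $\sigma:=ps$ and fix $0<h<1$, to be taken small at the end.

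\step{Step 1: the set and the map}
Choose $J$ so large that $AJ^{-s}\le h\delta/2$ and $hJ(1-e^{-h})\ge1$. For $k\ge1$, define $n_k$ and $\alpha_k>0$ by
\[
n_k:=\lfloor J(1-e^{-h})e^{hk}\rfloor,\qquad \alpha_k^p:=A^p(1-e^{-\sigma h})(Je^{hk})^{-\sigma}.
\]
The choice of $J$ ensures that $n_k\ge(1-h)J(1-e^{-h})e^{hk}$. Let $X$ be the $\ell_p$-sum of the Euclidean spaces $H_k:=\C^{n_k}$, and let
\[
K:=\{x=(x_k)_{k\ge1}:\ \|x_k\|\le\alpha_k\ \text{for all }k\}.
\]
This set is compact and convex. Given $n$, let $k\ge1$ be the smallest index with $Je^{hk}>n$. The space $H_1\oplus\dots\oplus H_{k-1}$ has dimension at most $n$, so
\[
d_n(K)_X^p\le\sum_{l\ge k}\alpha_l^p=A^p(Je^{hk})^{-\sigma}\le A^pn^{-\sigma}.
\]
Also $K_\delta$ is contained in the ball of radius $(1+h/2)\delta$ about $0$.

Put $\delta_1:=(1+h)\delta$. For a finitely supported multi-index $\nu=(\nu_k)_{k\ge1}$, let $\nu!:=\prod_k\nu_k!$, and let $S_\nu$ be the Hilbert tensor product of the symmetric powers $\operatorname{Sym}^{\nu_k}(H_k)$. Let $Y$ be the orthogonal sum of the spaces $S_\nu$, and define $u=(u_\nu)$ by
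\[
u_\nu(x):=\Big(\frac{|\nu|!}{\nu!}\Big)^{1/p}\delta_1^{-|\nu|}\bigotimes_kx_k^{\otimes\nu_k}.
\]
Since $p\le2$, the multinomial theorem gives
\[
\|u(x)\|_Y^p\le\sum_\nu\|u_\nu(x)\|^p=\sum_{m\ge0}(\|x\|_X/\delta_1)^{pm}.
\]
Thus $u$ is bounded on $K_\delta$. It is holomorphic there, being a pointwise limit of uniformly bounded continuous polynomials.

\step{Step 2: the contribution of one component}
Fix $\nu$, and put
\[
\lambda_\nu:=\Big(\frac{|\nu|!}{\nu!}\Big)^{1/p}\delta_1^{-|\nu|}\prod_k\alpha_k^{\nu_k},\qquad
\Delta_\nu:=\prod_k\frac{n_k^{\nu_k}}{\nu_k!}\le\prod_k\binom{n_k+\nu_k-1}{\nu_k}=\dim S_\nu .
\]
We use the classical averaging argument for widths in Hilbert spaces (see \cite{Pin}). Choose the $x_k$ independently and uniformly on the spheres $\|x_k\|=\alpha_k$. Then $\|u_\nu(x)\|=\lambda_\nu$. The unitary group of $H_k$ acts irreducibly on each symmetric power, so by Schur's lemma the second moment operator of $u_\nu(x)$ is a multiple of the identity on $S_\nu$. Therefore
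\[
\mathbb E\,\dist(u_\nu(x),W)^2\ge\lambda_\nu^2\Big(1-\frac n{\dim S_\nu}\Big)
\]
for every subspace $W\subset S_\nu$ of dimension at most $n$. Projecting $Y$ onto $S_\nu$, we conclude that
\begin{equation}\label{low}
d_n(u(K))_Y\ge\lambda_\nu/\sqrt2\qquad\text{if }\ 2n\le\Delta_\nu .
\end{equation}
For every $k$, we have
\[
\delta_1^{-p}\alpha_k^pn_k^\sigma\ge b:=(A/\delta_1)^p(1-e^{-\sigma h})(1-h)^\sigma(1-e^{-h})^\sigma ,
\]
and hence
\begin{equation}\label{gain}
\lambda_\nu^p\Delta_\nu^\sigma\ge\frac{|\nu|!\,b^{|\nu|}}{(\nu!)^{1+\sigma}} .
\end{equation}

\step{Step 3: choice of the multi-index}
Let $L:=\log n\to\infty$. Define positive reals $N$ and $Q$ by
\[
N^\sigma=bQ,\qquad hNQ^2=(1-h)L,
\]
so that $N\asymp L^{1/(2\sigma+1)}$ and $Q\asymp L^{\sigma/(2\sigma+1)}$. Let $\mu_k:=\lfloor Ne^{-k/Q}\rfloor$, which vanishes for $k>M:=Q\log N$. Rounding affects the next two sums by $O(M)$ and $O(M^2)$ respectively, and so
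\[
m:=|\mu|=(1+o(1))NQ,\qquad\sum_kk\mu_k=(1+o(1))NQ^2 .
\]
From $\log j!\le j\log j-j+1+\log j$, valid for $j\ge1$, we obtain
\[
\log\mu!\le\sum_k\mu_k\Big(\log N-\frac kQ-1\Big)+M(1+\log N)=m(\log N-2+o(1)).
\]
Also $\log m!\ge m(\log(NQ)-1+o(1))$. Since $bQN^{-\sigma}=1$, it follows that
\begin{equation}\label{stir}
\log\frac{m!\,b^m}{(\mu!)^{1+\sigma}}\ge(2\sigma+1+o(1))NQ .
\end{equation}

It remains to match the dimension to $n$. For large $n$,
\[
\log\Delta_\mu\le\sum_k\mu_k(\log J+hk)\le(1-h/2)L .
\]
Let $k^*$ be the smallest index with $n_{k^*}\Delta_\mu\ge2n$. Then $k^*\ge L/2-O(1)>M$. Define $\nu$ by $\nu_{k^*}=1$ and $\nu_k=\mu_k$ for $k\ne k^*$. Then $\nu!=\mu!$ and $|\nu|=m+1$. Since the ratios $n_k/n_{k-1}$ are bounded, we also have $2n\le\Delta_\nu\le Cn$, with $C$ independent of $n$. Now \eqref{low}, \eqref{gain} and \eqref{stir} give
\[
p\log\big(n^sd_n(u(K))_Y\big)\ge(2\sigma+1+o(1))NQ .
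\]
Finally,
\[
(NQ)^{2\sigma+1}=b\,(NQ^2)^{\sigma+1}=b\,h^{-1-\sigma}(1-h)^{\sigma+1}L^{\sigma+1},
\]
and $bh^{-1-\sigma}\to\sigma(A/\delta)^p$ as $h\to0$. Choosing $h$ small enough in terms of $\kappa$ completes the proof. \hfill$\Box$

\section{Proof of Theorem \ref{T3}}\label{S5}

Steps 1 and 2 prove the positive statement. In these steps, $q\le1/(s+1)$, $K\in\cA^s_q$, and $\|u\|\le B$ on $K_\delta$. Step 3 gives the counterexample.

\step{Step 1: block expansion}
We begin as in \cite{LZ}. Put $\alpha_k:=d_{2^k}(K)_X+4^{-ks}$, and choose spaces $V_k$ of dimension at most $2^k$ that approximate $K$ within $\alpha_k$. Let $D_k:=2^{k+1}$. Choose $k_0$ so large that the numbers $\beta_k:=2e(\alpha_k+\alpha_{k-1})/\delta$, $k>k_0$, satisfy $\sum_{k>k_0}(\beta_kD_k^s)^q\le1/4$. Then define $\beta_{k_0}$ by $(\beta_{k_0}D_{k_0}^s)^q=1/4$.

For $x\in K$, let $a_k$ be a best approximation from $V_k$. The points $a_{k_0}$ form a bounded subset of $V_{k_0}$. Hence there is a finite set $\mathcal N\subset V_{k_0}$ such that each $a_{k_0}$ lies within $\delta\beta_{k_0}/(2e)$ of some $b\in\mathcal N$. With $g_{k_0}:=a_{k_0}-b$ and $g_k:=a_k-a_{k-1}$ for $k>k_0$, we have
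\[
x=b+\sum_{k\ge k_0}g_k,\qquad\|g_k\|\le\frac{\delta\beta_k}{2e},
\]
and each $g_k$ lies in a fixed space of dimension at most $D_k$.

As $q\le1$, we have $\sum_k\beta_k\le1/2$. Thus $\|x-b\|\le\delta/(4e)$, and the ball of radius $\delta/2$ about $b$ lies in $K_\delta$. By Cauchy's inequality and polarization, the multilinear map $D^mu(b)/m!$ has norm at most $B(2e/\delta)^m$. We therefore have the absolutely convergent expansion
\[
u(x)=\sum_{\mathbf k}\frac1{m!}D^mu(b)(g_{k_1},\dots,g_{k_m}),
\]
over all words $\mathbf k=(k_1,\dots,k_m)$ with $m\ge0$ and $k_i\ge k_0$. Put $\beta_{\mathbf k}:=\prod_i\beta_{k_i}$ and $D_{\mathbf k}:=\prod_iD_{k_i}$. The term indexed by $\mathbf k$ has norm at most $B\beta_{\mathbf k}$. It lies in a space independent of $x$, of dimension at most $MD_{\mathbf k}$, where $M:=\#\mathcal N$. Moreover,
\begin{equation}\label{sum}
\sum_{\mathbf k}(\beta_{\mathbf k}D_{\mathbf k}^s)^q\le\sum_{m\ge0}2^{-m}=2 .
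\end{equation}

\step{Step 2: summability}
By \eqref{sum}, the words can be listed in order of nonincreasing $\beta_{\mathbf k}/D_{\mathbf k}$. Let $S_{\mathbf k}$ be the sum of $D_{\mathbf k'}$ over the words $\mathbf k'$ up to and including $\mathbf k$. For $l\ge0$, let
\[
\Gamma_l:=\{\mathbf k:\ 2^l\le S_{\mathbf k}<2^{l+1}\},\qquad t_l:=\max_{\mathbf k\in\Gamma_l}\beta_{\mathbf k}/D_{\mathbf k},
\]
with $t_l:=0$ if $\Gamma_l$ is empty. Then $\sum_{\mathbf k\in\Gamma_l}\beta_{\mathbf k}\le2^{l+1}t_l$. Keeping the terms with $S_{\mathbf k}<2^j$ gives
\[
d_{M2^j}(u(K))_Y\le B\sum_{l\ge j}2^{l+1}t_l .
\]
Put $\tau:=q(s+1)\le1$. Since $q\le1$, it follows that
\[
\sum_{j\ge0}\big(2^{js}d_{M2^j}(u(K))_Y\big)^q\le C\sum_{l\ge0}2^{l\tau}t_l^q .
\]
For $y>0$, let $N(y)$ be the sum of $D_{\mathbf k}$ over the words with $\beta_{\mathbf k}/D_{\mathbf k}>y$. If $t_l>y$, then $N(y)\ge2^l$. Using this and the subadditivity of $v\mapsto v^\tau$, we find
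\[
\sum_l2^{l\tau}t_l^q=\int_0^\infty qy^{q-1}\sum_{l:\,t_l>y}2^{l\tau}\,dy
\le C\int_0^\infty qy^{q-1}N(y)^\tau dy
\le C\sum_{\mathbf k}D_{\mathbf k}^\tau\Big(\frac{\beta_{\mathbf k}}{D_{\mathbf k}}\Big)^q .
\]
The last sum is the one in \eqref{sum}. Since the widths are nonincreasing, $u(K)\in\cA^s_q$.

\step{Step 3: failure for larger $q$}
Now assume that $1/q<s+1$, and choose $\gamma$ with
\begin{equation}\label{gam}
1/q<\gamma<(1/q+s+1)/2 .
\end{equation}
For $k\ge0$, let $I_k:=\{2^k,\dots,2^{k+1}-1\}$ and $\alpha_k:=2^{-ks}(k+1)^{-\gamma}$. Put
\[
K_0:=\Big\{x\in\ell_1:\ \sum_{i\in I_k}|x_i|\le\alpha_k\ \text{for all }k\Big\},\qquad K:=K_0\times K_0\subset X:=\ell_1\oplus_1\ell_1 .
\]
Then $K$ is compact and $d_{2^{k+1}}(K)_X\le2\sum_{l\ge k}\alpha_l\le C\alpha_k$, so $K\in\cA^s_q$. Define $u(x,y):=(x_iy_j)_{i,j}$, with values in $Y:=\ell_1(\mathbb N^2)$.

Fix $\ell\ge1$ and put $n_\ell:=(\ell+1)2^{\ell-1}$. The disjoint rectangles $I_k\times I_{\ell-k}$, $0\le k\le\ell$, have $2^\ell$ points each, so their union $\Omega$ has $2n_\ell$ points. Let $W\subset Y$ have dimension at most $n_\ell$. The elements of $\ell_\infty(\mathbb N^2)$ that are supported in $\Omega$ and annihilate $W$ form a space of dimension at least $n_\ell$. Let $f$ be an extreme point of its unit ball. Then $|f|=1$ at $n_\ell$ or more points. Otherwise, some nonzero element of the space would vanish wherever $|f|=1$, and $f$ could be perturbed by it in both directions.

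Thus, for at least $(\ell+1)/2$ values of $k$, there is a point $(i_k,j_k)\in I_k\times I_{\ell-k}$ with $|f(i_k,j_k)|=1$. For these $k$, set
\[
x_{i_k}:=\alpha_k\overline{f(i_k,j_k)},\qquad y_{j_k}:=\alpha_{\ell-k},
\]
and let all other coordinates vanish. Then $(x,y)\in K$, and
\[
\dist(u(x,y),W)\ge\sum_{i,j}f(i,j)x_iy_j\ge\frac{\ell+1}2\,2^{-s\ell}(\ell+1)^{-2\gamma}.
\]
Therefore
\[
n_\ell^sd_{n_\ell}(u(K))_Y\ge2^{-s-1}(\ell+1)^{s+1-2\gamma}.
\]
By \eqref{gam}, this sequence is not in $\ell_q$. Since $n_{\ell+1}\ge2n_\ell$, we conclude that $u(K)\notin\cA^s_q$. \hfill$\Box$

\begin{remark}\label{R}
If $d_n(K)_X=O(n^{-s}(\log n)^{-\gamma})$ with $\gamma>s+1$, then $K\in\cA^s_{1/(s+1)}$. Hence $d_n(u(K))_Y=o(n^{-s})$ for every $u$ holomorphic near $K$.
\end{remark}

\section{Application to parametrized PDE's}\label{S6}

We return to the model problems of \cite[\S4]{CD}. Let $D\subset\mathbb R^m$ be a bounded Lipschitz domain, let $f\in H^{-1}(D)$, and take $X=L^\infty(D)$ and $Y=H^1_0(D)$. For a coefficient $a$ whose real part has a positive lower bound, let $u(a)\in Y$ solve
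\[
-\operatorname{div}(a\nabla u)=f .
\]
Given $\alpha,M,a_0>0$, consider the compact set
\[
K:=\{a\in X:\ \operatorname{Re}a\ge a_0,\ \|a\|_{C^\alpha}\le M\},
\]
whose widths in $X$ are $O(n^{-\alpha/m})$. For $\delta<a_0$, the map $u$ is holomorphic on $K_\delta$ and bounded there by $\|f\|_{H^{-1}}/(a_0-\delta)$; see \cite{CD}. Theorem \ref{T1} yields constants $C$ and $c$ such that
\begin{equation}\label{pde}
d_n(u(K))_Y\le Cn^{-\alpha/m}\exp\Big(c(\log n)^{\frac{\alpha+m}{2\alpha+m}}\Big),\qquad n\ge1 .
\end{equation}
This holds for every $\alpha>0$, with no further regularity of $f$ or $D$.

Next, for $m=2,3$ and real $f$, consider the semilinear equation
\[
u^3-\operatorname{div}(e^a\nabla u)=f .
\]
It is shown in \cite{CD} that its solution map extends holomorphically to a neighborhood of any compact set of real-valued functions $a\in X$. Thus \eqref{pde} also holds for this equation, with $K$ the set of real $a$ such that $\|a\|_{C^\alpha}\le M$.

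We do not claim that the exponential factor in \eqref{pde} is needed for these particular equations. For both of them, it disappears under slightly more smoothness. Let $0<\alpha<1$, and suppose that the elements of $K$ also satisfy
\[
|a(\xi)-a(\xi')|\le M|\xi-\xi'|^\alpha\big(\log(e+|\xi-\xi'|^{-1})\big)^{-\gamma},\qquad \xi\ne\xi',
\]
with $\gamma>1+\alpha/m$. Approximation by piecewise constants gives $d_n(K)_X=O(n^{-\alpha/m}(\log n)^{-\gamma})$, and Remark \ref{R} shows that $d_n(u(K))_Y=o(n^{-\alpha/m})$.

\end{document}
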